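\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\1}{{\bf 1}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Oscillatory integrals]
{An elementary determination of oscillation indices
from the Newton polyhedra of the phase and the amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{oscillatory integrals, oscillation index and its multiplicity,
Newton polyhedra, essential set, sublevel sets.}
\subjclass[2020]{42B20 (58K55).}

\begin{abstract}
Cho, Kamimoto and Nose estimated the oscillation index of an integral
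with nondegenerate phase in terms of the Newton polyhedra of the phase
and the amplitude. Under sign conditions they determined the index and
its multiplicity. We give short proofs of both theorems under the
original hypotheses. The upper estimate follows from one integration by
parts, repeated on a whole neighborhood of the critical point. The lower
estimate follows from counting boxes in a sublevel set. We use no toric
varieties, local zeta functions or partitions of unity.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the decay, as $\tau\to+\infty$, of the integral
\begin{equation}\label{eq:I}
I(\tau)=\int_{\R^n}e^{i\tau f(x)}\varphi(x)\chi(x)\,dx .
\end{equation}
The {\it phase} $f$ is real analytic with $f(0)=0$ and $\nabla f(0)=0$.
The {\it amplitude} is the product of a real smooth function $\varphi$,
which may vanish at the origin, and a cut-off function $\chi$.

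When $\chi$ has sufficiently small support, there is a classical
expansion
\begin{equation}\label{eq:exp}
I(\tau)\sim\sum_{\alpha}\sum_{k=1}^{n}
C_{\alpha k}\,\tau^{\alpha}(\log\tau)^{k-1},
\end{equation}
in which $\alpha$ ranges over finitely many decreasing arithmetic
progressions of negative rational numbers (\cite{mal74}, \cite{agv88}).
Consider the pairs $(\alpha,k)$ such that $C_{\alpha k}\ne0$ for
cut-off functions of arbitrarily small support. The lexicographically
largest one is written $(\beta(f,\varphi),\eta(f,\varphi))$, and its
entries are the {\it oscillation index} and its {\it multiplicity}. If
there is no such pair, we put $\beta(f,\varphi)=-\infty$. We need
\eqref{eq:exp} only for this definition: all our estimates are proved
without it.

For a nondegenerate phase, Varchenko \cite{var76} bounded the index by
means of the Newton polyhedron of $f$, and computed it when
$\varphi(0)\neq0$ and the Newton distance exceeds one. Cho, Kamimoto and
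Nose \cite{ckn13} brought in the Newton polyhedron of $\varphi$. Their
main theorems are an upper bound for $\beta(f,\varphi)$ and a criterion
under which $\beta(f,\varphi)$ and $\eta(f,\varphi)$ are determined
exactly \cite[Theorems 2.2 and 2.7]{ckn13}. Their proof constructs a
toric resolution, studies the poles of local zeta functions in each
chart, and returns to $I(\tau)$ by Mellin inversion. Further results
were obtained by this method in \cite{ot13} and \cite{kn16}.

The upper bound has since received other proofs. The closest to ours is
that of Gilula \cite{gil18}, who treats the weights $x^p$ by real
analysis. He proves a gradient inequality through a recursive choice of
constants, integrates by parts on dyadic boxes, and then optimizes and
sums the resulting bounds. Xu \cite{xu25} combines toric charts with van
der Corput's lemma. Neither argument addresses the nonvanishing of the
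leading term. Greenblatt \cite{gre10} studies sharpness in the
unweighted case through sublevel sets. For the criterion of
\cite{ckn13} in its full generality, the only earlier proofs we know are
the toric ones.

We prove both theorems directly. Let $D_j=x_j\,\partial/\partial x_j$.
The upper bound rests on the identity
\[
\Big(1-\sum_j D_j^2\Big)e^{i\tau f}
=\Big(1+\tau^2\sum_j(D_jf)^2-i\tau\sum_jD_j^2f\Big)e^{i\tau f}.
\]
The factor on the right has real part at least one. We can therefore
divide by it and integrate by parts without decomposing the domain. What
remains is a positive integral, which a linear change of logarithmic
coordinates estimates with the exact power of $\log\tau$. For the lower
bound, the equivalence of norms on a space of polynomials replaces the
computation of Laurent coefficients. A finite difference of a bump
function then handles the two alternative hypotheses of the criterion
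together.

Several ingredients are not new. The statements of Lemma~\ref{lem:grad}
and Proposition~\ref{prop:upper} are those of
\cite[Lemma 2.1 and Theorem 2.3]{gil18}, and the former is closely
related to work of Yoshinaga \cite{yos89}. We give shorter proofs of
both. Integration by parts along $(D_1f,\dots,D_nf)$ is used in
\cite{gil18} and \cite{gre25}. Adding $1$ to an operator in order to
remove a singular denominator is a standard device in the theory of
pseudodifferential operators. The comparison of $f$ with the monomials
of its Newton polyhedron on sublevel sets appears in \cite{gre10}, and
the passage from oscillatory integrals to sublevel sets by Fourier
inversion is well known (see \cite{ccw99}).

Section~2 contains the definitions and the two theorems, and Section~3
some elementary facts on polyhedra. The upper and lower estimates are
proved in Sections~4 and~5 and combined in Section~6. In Section~7 we
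comment on two related statements in the literature. One is the symmetry
statement \cite[Theorem 2.12]{ckn13}, which turns out to be false as
stated.

\smallskip
{\it Notation and Symbols.}
\begin{itemize}
\item $\Z_+$ and $\R_+$ are the sets of nonnegative integers and reals,
and $\1=(1,\dots,1)$.
\item $\la\cdot,\cdot\ra$ and $|\cdot|$ are the Euclidean inner product
and norm, and $\la\alpha\ra=\alpha_1+\dots+\alpha_n$.
\item $D^\nu=D_1^{\nu_1}\cdots D_n^{\nu_n}$ for $\nu\in\Z_+^n$, and
$Df=(D_1f,\dots,D_nf)$.
\item $I(\tau;\Phi)=\int e^{i\tau f}\Phi\,dx$, so that
$I(\tau)=I(\tau;\varphi\chi)$.
\item Pairs of real numbers are ordered lexicographically.
\item Positive constants $c$, $C$ may change from line to line. They
never depend on $x$ or on the large parameter.
\end{itemize}

\section{Definitions and main results}

\subsection{Newton polyhedra}

Let $g$ be smooth near the origin, with Taylor series
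$\sum c_\alpha x^\alpha$. Put $S_g=\{\alpha: c_\alpha\neq0\}$. The
{\it Newton polyhedron} $\Gamma_+(g)$ is the convex hull of
$S_g+\R_+^n$. For a bounded set $\gamma$, write
$g_\gamma=\sum_{\alpha\in\gamma\cap\Z_+^n}c_\alpha x^\alpha$. We call
$g$ {\it convenient} if $\Gamma_+(g)$ meets every coordinate axis. We
call $f$ {\it nondegenerate} if $\nabla f_\gamma$ has no zero in
$(\R\setminus\{0\})^n$ for each nonempty compact face $\gamma$ of
$\Gamma_+(f)$.

The following definitions are from \cite{ckn13}. For $q\in\Gamma_+(f)$,
let $\rho_f(q)$ be the codimension of the face whose relative interior
contains $q$. Set
\begin{align*}
d(f,\varphi)&=\min\{t>0:\ t\,(\Gamma_+(\varphi)+\1)\subset\Gamma_+(f)\},\\
\Gamma(\varphi,f)&=\{\alpha\in\Gamma_+(\varphi):\
d(f,\varphi)(\alpha+\1)\in\partial\Gamma_+(f)\},\\
m(f,\varphi)&=\max\{\rho_f(d(f,\varphi)(\alpha+\1)):\
\alpha\in\Gamma(\varphi,f)\}.
\end{align*}
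The numbers $d(f,\varphi)$ and $m(f,\varphi)$ are the {\it Newton
distance} and the {\it Newton multiplicity}. The {\it essential set}
$\Gamma_0$ consists of the points of $\Gamma(\varphi,f)$ at which the
last maximum is attained. It is bounded if $f$ is convenient
(Lemma~\ref{lem:conv}). We abbreviate
\[
R(\tau)=\tau^{-1/d(f,\varphi)}(\log\tau)^{m(f,\varphi)-1}.
\]

\subsection{Main results}

From now on, $U$ is an open neighborhood of the origin, and we assume the
following.
\begin{enumerate}
\item[(A)] $f:U\to\R$ is real analytic, $f(0)=0$, $\nabla f(0)=0$ and
$\Gamma_+(f)\neq\emptyset$.
\item[(B)] $\varphi:U\to\R$ is smooth and
$\Gamma_+(\varphi)\neq\emptyset$.
\item[(C)] $\chi\in C_0^\infty(U)$ is nonnegative and equals one near the
origin.
\end{enumerate}

The first theorem contains \cite[Theorem 2.2 and Remark 2.3]{ckn13}.

\begin{theorem}\label{thm:upper}
Let $f$ be nondegenerate, and assume one of the following:
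\begin{enumerate}
\item[(a)] $f$ is convenient;
\item[(b)] $\varphi$ is convenient;
\item[(c)] $\varphi$ is real analytic;
\item[(d)] $\varphi=x^p\tilde\varphi$, where $p\in\Z_+^n$ and
$\tilde\varphi$ is smooth with $\tilde\varphi(0)\neq0$.
\end{enumerate}
Then, for every $\chi$ supported in a sufficiently small neighborhood of
the origin,
\begin{equation}\label{eq:upper}
|I(\tau)|\le C R(\tau)\qquad(\tau\ge2).
\end{equation}
In particular, $\beta(f,\varphi)\le-1/d(f,\varphi)$.
\end{theorem}

\begin{remark}
The estimate in \cite{ckn13} allows one more factor $\log\tau$ when
$1/d(f,\varphi)$ is an integer. As in \cite{gil18}, this factor is not
needed.
\end{remark}

The second theorem contains \cite[Theorem 2.7]{ckn13}.

\begin{theorem}\label{thm:exact}
Let $f$ be nondegenerate. Assume one of the conditions
\begin{enumerate}
\item[(a)] $d(f,\varphi)>1$;
\item[(b)] $f$ is nonnegative or nonpositive on $U$;
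\end{enumerate}
and one of the conditions
\begin{enumerate}
\item[(c)] $\varphi=x^p\tilde\varphi$, where $p\in\Z_+^n$ has even
components and $\tilde\varphi$ is smooth with $\tilde\varphi(0)\neq0$;
\item[(d)] $f$ is convenient, and $\varphi_{\Gamma_0}$ is nonnegative or
nonpositive on $U$.
\end{enumerate}
Then, for every $\chi$ supported in a sufficiently small neighborhood of
the origin,
\begin{equation}\label{eq:exact}
0<\limsup_{\tau\to+\infty}\frac{|I(\tau)|}{R(\tau)}<\infty .
\end{equation}
Consequently $\beta(f,\varphi)=-1/d(f,\varphi)$ and
$\eta(f,\varphi)=m(f,\varphi)$.
\end{theorem}

\begin{remark}
The case $p=0$ of (c), together with (a), is Varchenko's formula for the
index and its multiplicity. The toric method also gives information on
the later exponents in \eqref{eq:exp} and on local zeta functions, which
we do not pursue.
\end{remark}

\section{Convex polyhedra and essential sets}

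\subsection{Polyhedra}

We use only basic properties of polyhedra and their faces \cite{zie95}.
For $a\in\R_+^n$, let
$l(a)=\min\{\la a,\alpha\ra:\alpha\in\Gamma_+(f)\}$. There is a finite
set $\cN\subset\R_+^n\setminus\{0\}$ such that
\[
\Gamma_+(f)=\{\alpha\in\R^n:\la a,\alpha\ra\ge l(a)
\text{ for all }a\in\cN\}.
\]
For $p\in\R_+^n$, define
\begin{gather*}
d_p=\max_{a\in\cN}\frac{l(a)}{\la a,p+\1\ra},\qquad
\cN_p=\{a\in\cN:\la a,d_p(p+\1)\ra=l(a)\},\\
m_p=\dim\operatorname{span}\cN_p,\qquad
R_p(\tau)=\tau^{-1/d_p}(\log\tau)^{m_p-1}.
\end{gather*}
Here $d_p>0$, because $0\notin\Gamma_+(f)$. The point $t(p+\1)$ lies in
$\Gamma_+(f)$ exactly when $t\ge d_p$, and on its boundary exactly when
$t=d_p$. The set $\cN_p$ lists the inequalities that are equalities at
$d_p(p+\1)$, so $m_p=\rho_f(d_p(p+\1))\geq1$.

\begin{lemma}\label{lem:ess}
For $p\in\Gamma_+(\varphi)$ we have
$(d_p,m_p)\le(d(f,\varphi),m(f,\varphi))$, with equality if and only if
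$p\in\Gamma_0$. Moreover, $\Gamma_0$ contains a vertex of
$\Gamma_+(\varphi)$.
\end{lemma}

\begin{proof}
The first assertion restates the definitions. Let $d=d(f,\varphi)$ and
$\alpha\in\Gamma_0$. Since $d(\Gamma_+(\varphi)+\1)\subset\Gamma_+(f)$,
each $a\in\cN_\alpha$ attains its minimum over $\Gamma_+(\varphi)$ at
$\alpha$. The common minimizers form a nonempty face of
$\Gamma_+(\varphi)$, which contains a vertex $p$. Then
$\la a,d(p+\1)\ra=l(a)$ for all $a\in\cN_\alpha$. Hence $d_p=d$ and
$\cN_p\supset\cN_\alpha$, so $p\in\Gamma_0$.
\end{proof}

\subsection{Decomposition into monomials}

\begin{lemma}\label{lem:dec}
Let $g$ be smooth near the origin. Suppose that $g$ is real analytic, or
convenient, or equal to $x^p\tilde g$ with $\tilde g$ smooth and
$\tilde g(0)\neq0$. Then, near the origin,
$g=\sum_{\alpha\in A}x^\alpha g_\alpha$, where
$A\subset\Gamma_+(g)\cap\Z_+^n$ is finite and the $g_\alpha$ are smooth.
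\end{lemma}

\begin{proof}
If $g$ is analytic, let $A$ be the set of minimal elements of $S_g$ for
the componentwise order. It is finite by Dickson's lemma. Assign each
term of the absolutely convergent Taylor series to one $x^\alpha$,
$\alpha\in A$, that divides it. If $g$ is convenient, use Taylor's
formula
\begin{equation}\label{eq:taylor}
g=\sum_{\alpha\in S_g,\ \la\alpha\ra<N}c_\alpha x^\alpha
+\sum_{\alpha\in\Z_+^n,\ \la\alpha\ra=N}x^\alpha g_\alpha ,
\end{equation}
with $N$ so large that $\Gamma_+(g)$ contains every exponent in the
second sum. In the third case take $A=\{p\}$.
\end{proof}

\begin{lemma}\label{lem:conv}
Let $f$ be convenient. Then $\Gamma_0$ is bounded, and near the origin
$\varphi-\varphi_{\Gamma_0}$ is a finite sum of terms $x^p\varphi_p$ with
$\varphi_p$ smooth and $(d_p,m_p)<(d(f,\varphi),m(f,\varphi))$.
\end{lemma}

\begin{proof}
For some $r>0$, the polyhedron $\Gamma_+(f)$ contains all
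$\alpha\in\R_+^n$ with $\la\alpha\ra\ge r$. Thus
$d_p\le r/(\la p\ra+n)$. Choose $N$ such that $d_p<d(f,\varphi)$ whenever
$\la p\ra\ge N$. Then $\Gamma_0\subset\{\la p\ra<N\}$. Now apply
\eqref{eq:taylor} to $\varphi$, and Lemma~\ref{lem:ess} to the exponents
in its first sum.
\end{proof}

\section{The upper estimate}

By Lemma~\ref{lem:dec}, we can write
$f=\sum_{\alpha\in A}x^\alpha f_\alpha$ near the closure of a cube
$V=(-r,r)^n$ with $r\le1$. Then $\Gamma_+(f)$ is the convex hull of
$A+\R_+^n$, and $0\notin A$. Put
\[
M(x)=\max_{\alpha\in A}|x^\alpha| .
\]
Since
\begin{equation}\label{eq:D}
D_j(x^\alpha h)=x^\alpha(\alpha_jh+D_jh),
\end{equation}
we have
\begin{equation}\label{eq:Df}
|D^\nu f|\le C_\nu M\quad\text{on }V,\qquad \nu\in\Z_+^n .
\end{equation}
In the rest of this section, $f$ is nondegenerate.

\subsection{The gradient of the phase}

\begin{lemma}\label{lem:grad}
If $V$ is small enough, then $|Df|\ge cM$ on $V$.
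\end{lemma}

\begin{proof}
Suppose not. By continuity, there is a sequence of points $x\to0$ in
$(\R\setminus\{0\})^n$ along which $|Df(x)|/M(x)\to0$. We suppress the
index of the sequence and write $x_j=\epsilon_je^{-u_j}$, where
$\epsilon_j=\pm1$ and $u_j\to+\infty$. After passing to a subsequence,
we may assume that the signs are fixed, that $M(x)=|x^{\alpha_0}|$ for a
fixed $\alpha_0\in A$, and that $\la\alpha-\alpha_0,u\ra$ converges in
$[0,\infty]$ for every $\alpha\in A$.

Let $A_0$ be the set of $\alpha\in A$ for which this limit is finite,
and let $E$ be the span of $A_0-\alpha_0$. Write $u=w+a$ with $w\in E$
and $a\perp E$. For each $e\in E$ the numbers $\la e,w\ra=\la e,u\ra$
converge, so $w$ has a limit $w^*$. Hence, far along the sequence, all
components of $a$ are positive, and $\la\alpha-\alpha_0,a\ra$ is zero on
$A_0$ and positive on $A\setminus A_0$.

Fix one such $a$. The face $\gamma$ of $\Gamma_+(f)$ on which
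$\la a,\cdot\ra$ is minimal is compact. Collecting the terms of lowest
$a$-weight in the Taylor series of $\sum x^\alpha f_\alpha$, we get
\[
f_\gamma(x)=\sum_{\alpha\in A_0}f_\alpha(0)\,x^\alpha .
\]
Put $\xi_j=\epsilon_je^{-w_j^*}$. Then $x^{\alpha-\alpha_0}$ tends to
$\xi^{\alpha-\alpha_0}$ if $\alpha\in A_0$, and to zero otherwise. Since
$D_jf_\alpha(x)\to0$, formula \eqref{eq:D} gives
\[
\frac{D_jf(x)}{x^{\alpha_0}}\ \longrightarrow\
\sum_{\alpha\in A_0}\alpha_jf_\alpha(0)\,\xi^{\alpha-\alpha_0}
=\frac{D_jf_\gamma(\xi)}{\xi^{\alpha_0}} .
\]
The left side tends to zero for every $j$. So $\nabla f_\gamma(\xi)=0$,
contrary to nondegeneracy.
\end{proof}

We fix a cube $V$ as in this lemma.

\subsection{Integration by parts}

\begin{lemma}\label{lem:ibp}
Let $p\in\Z_+^n$, $b\in C_0^\infty(V)$ and $N\in\Z_+$. Then, for
$\tau\ge0$,
\[
|I(\tau;x^pb)|\le C\int_{[0,1]^n}\frac{x^p\,dx}{(1+\tau M(x))^{2N}} .
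\]
\end{lemma}

\begin{proof}
Put $Q=1+\tau^2|Df|^2-i\tau\sum_jD_j^2f$. This function is smooth and
nowhere zero, and
\[
e^{i\tau f}=Q^{-1}\Big(1-\sum_jD_j^2\Big)e^{i\tau f}.
\]
The transpose of $D_j$ is $-(D_j+1)$. Hence integration by parts and
\eqref{eq:D} give
\[
I(\tau;x^pb)=I\big(\tau;x^p\cL(b/Q)\big),\qquad
\cL=1-\sum_j(D_j+p_j+1)^2 .
\]
By iteration, $I(\tau;x^pb)=I(\tau;x^pb_N)$, where $b_0=b$ and
$b_{k+1}=\cL(b_k/Q)\in C_0^\infty(V)$.

Let $\omega=1+\tau M$. Lemma~\ref{lem:grad} gives
$|Q|\ge\operatorname{Re}Q\ge c\,\omega^2$, and \eqref{eq:Df} gives
$|D^\nu Q|\le C_\nu\omega^2$. Now $D^\nu(1/Q)$ is $1/Q$ times a
polynomial in the bounded quantities $D^\mu Q/Q$. Therefore
$|D^\nu(1/Q)|\le C_\nu\omega^{-2}$. Leibniz's rule and induction on $k$
yield $|D^\nu b_k|\le C_{\nu,k}\,\omega^{-2k}$ for all $\nu$ and $k$. In
particular $|b_N|\le C\omega^{-2N}$. The lemma follows, since $|x^p|$ and
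$M$ are even in each variable.
\end{proof}

\subsection{The monomial case}

\begin{proposition}\label{prop:upper}
For $p\in\Z_+^n$ and $b\in C_0^\infty(V)$, we have
$|I(\tau;x^pb)|\le CR_p(\tau)$ for $\tau\ge2$.
\end{proposition}

\begin{proof}
Write $\lambda=1/d_p$, $m=m_p$ and $q=d_p(p+\1)$. Let $W$ be the
orthogonal complement of $\cN_p$, a space of dimension $n-m$. For some
$\delta>0$, all points $q+z$ with $z\in W$ and $|z|\le\delta$ lie in
$\Gamma_+(f)$. Indeed, the inequalities indexed by $\cN_p$ do not involve
$z$, and the others are strict at $q$.

In the integral of Lemma~\ref{lem:ibp}, substitute $x_j=e^{-u_j}$ with
$u\in\R_+^n$. Let $s=\la q,u\ra$, and let $w$ be the orthogonal
projection of $u$ on $W$. Then $x^p\,dx$ becomes $e^{-\lambda s}du$, and
$M(x)=e^{-l(u)}$. Taking $z=-\delta w/|w|$ (or $z=0$ if $w=0$), we find
\[
l(u)\le\la u,q+z\ra=s-\delta|w| .
\]

The components of $q$ are positive, so $\la a,q\ra>0$ for $a\in\cN_p$,
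and hence $q\notin W$. We can therefore complete $(s,w)$ to a system of
linear coordinates $(s,w,v)$ on $\R^n$, with $v\in\R^{m-1}$. Positivity
of $q$ also gives $|v|\le C|u|\le Cs$ on $\R_+^n$. Integrating first in
$v$, we obtain
\[
|I(\tau;x^pb)|\le C\int_W\int_0^\infty
\frac{s^{m-1}e^{-\lambda s}}{(1+\tau e^{\delta|w|-s})^{2N}}\,ds\,dw ,
\]
where the integration over $W$ is omitted if $m=n$.

Choose $N\ge\lambda$ and put $s=t+\delta|w|+\log\tau$. Since
$e^{-\lambda t}(1+e^{-t})^{-2N}\le e^{-\lambda|t|}$, the right side is at
most
\[
C\tau^{-\lambda}\int_W\int_{\R}
\big(|t|+\delta|w|+\log\tau\big)^{m-1}
e^{-\lambda|t|-\lambda\delta|w|}\,dt\,dw
\le C\tau^{-\lambda}(\log\tau)^{m-1}. \qedhere
\]
\end{proof}

\section{The lower estimate}

In this section we use only the bound $|f|\le C_0M$ from \eqref{eq:Df};
nondegeneracy is not needed. Fix $p\in\Z_+^n$ and a real polynomial $g$
in which $x^p$ has a nonzero coefficient. As before, $\lambda=1/d_p$,
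$m=m_p$ and $q=d_p(p+\1)$.

\subsection{Sublevel sets}

\begin{lemma}\label{lem:sub}
Let $V_0\subset V$ be an open neighborhood of the origin. Then, along a
sequence $T\to+\infty$,
\[
\int_{\{x\in V_0:\ |Tf(x)|\le1/2\}}|g(x)|\,dx\ge cR_p(T).
\]
\end{lemma}

\begin{proof}
Take $m$ linearly independent vectors in $\cN_p$, and multiply them by
positive numbers to obtain $a^1,\dots,a^m$ with
$l(a^i)=\la a^i,q\ra=L$ for all $i$. We take $L$ so large that every
nonzero integer combination of the $a^i$ has a component of absolute
value greater than $\log2$.

Let $T=e^{KL}$, where $K$ is a positive integer. Consider the vectors
$u=\sum k_ia^i$ with $k_i\in\Z_+$ and $\sum k_i=K$. Their number is
$\binom{K+m-1}{m-1}\ge c(\log T)^{m-1}$. Each of them lies in $\R_+^n$
and satisfies
\begin{equation}\label{eq:u}
e^{-\la u,\alpha\ra}\le T^{-1}\quad(\alpha\in A),\qquad
e^{-\la u,p+\1\ra}=T^{-\lambda}.
\end{equation}

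The boxes $B_u=\prod_j[\delta e^{-u_j},2\delta e^{-u_j}]$ are pairwise
disjoint by the choice of $L$. Fix a small $\delta>0$, independent of
$T$, such that they lie in $V_0$ and $2\delta C_0\le1/2$. By
\eqref{eq:u} and $0\notin A$, we have $M\le2\delta/T$ on $B_u$. Hence
$|Tf|\le1/2$ there.

All norms on the space of polynomials of degree at most $\deg g$ are
equivalent. In particular, the norm of $L^1([\delta,2\delta]^n)$
dominates a constant multiple of each coefficient. Applying this to the
coefficient of $y^p$ gives
\[
\int_{B_u}|g|\,dx
=e^{-\la u,\1\ra}\int_{[\delta,2\delta]^n}
|g(e^{-u_1}y_1,\dots,e^{-u_n}y_n)|\,dy
\ge c\,e^{-\la u,p+\1\ra}=c\,T^{-\lambda}.
\]
It remains to sum over $u$.
\end{proof}

\subsection{From sublevel sets to oscillatory integrals}

\begin{proposition}\label{prop:lower}
Suppose that $d_p>1$, or that $f\ge0$ on $V$. Let
$\Phi\in C_0^\infty(V)$ be nonnegative, with $\Phi\ge|g|$ near the
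origin. Then
\[
\limsup_{\tau\to+\infty}\frac{|I(\tau;\Phi)|}{R_p(\tau)}>0 .
\]
\end{proposition}

\begin{proof}
Take a nonnegative $\psi_0\in C_0^\infty((-1,1))$ that equals one on
$[-1/2,1/2]$. Let $k$ be the integer part of $\lambda$, and put
\[
\psi(y)=\sum_{j=0}^k(-1)^j\binom kj\psi_0(y+j).
\]
If $d_p>1$, then $k=0$ and $\psi=\psi_0$. For any $k$, we have
$\psi=\psi_0$ on $[0,\infty)$. Under either hypothesis, therefore,
$\psi(Tf)=\psi_0(Tf)$ on $V$ for $T>0$. The Fourier transform
$\hat\psi(t)=\frac1{2\pi}\int\psi(y)e^{-ity}dy$ equals
$(1-e^{it})^k\hat\psi_0(t)$. It decays rapidly at infinity and is
$O(|t|^k)$ at the origin. By Fourier inversion,
\begin{equation}\label{eq:four}
\frac1{R_p(T)}\int\psi_0(Tf)\,\Phi\,dx
=\int_{\R}\hat\psi(t)\,\frac{I(Tt;\Phi)}{R_p(T)}\,dt .
\end{equation}

Suppose that $I(\tau;\Phi)=o(R_p(\tau))$ as $\tau\to+\infty$. The
function $|I(\tau;\Phi)|$ is even and bounded. So
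$I(Tt;\Phi)/R_p(T)\to0$ as $T\to+\infty$ for each $t\neq0$, and
\[
|I(\tau;\Phi)|\le C|\tau|^{-\lambda}\big(\log(2+|\tau|)\big)^{m-1}
\qquad(\tau\ne0).
\]
For $T\ge2$, the integrand on the right of \eqref{eq:four} is thus
bounded by
\[
C\,|\hat\psi(t)|\,|t|^{-\lambda}\big(\log(2+|t|)\big)^{m-1}.
\]
This function is integrable because $k-\lambda>-1$. By dominated
convergence, \eqref{eq:four} tends to zero as $T\to+\infty$. But
Lemma~\ref{lem:sub} shows that its left side is at least $c>0$ along a
sequence, a contradiction.
\end{proof}

\section{Proofs of the theorems in Section 2}

Shrink $V$ so that the decomposition of $\varphi$ used below holds on
it, and let $\chi$ be any cut-off function supported in $V$. Note that
$R_p=R$ if $(d_p,m_p)=(d(f,\varphi),m(f,\varphi))$, and that $R_p=o(R)$
if $(d_p,m_p)$ is smaller.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
In each case $\varphi$ is a finite sum of terms $x^p\varphi_p$ with
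$\varphi_p$ smooth and $(d_p,m_p)\le(d(f,\varphi),m(f,\varphi))$. This
follows from Lemmas~\ref{lem:ess} and~\ref{lem:conv} in case (a), and
from Lemmas~\ref{lem:ess} and~\ref{lem:dec} in the other cases. Applying
Proposition~\ref{prop:upper} with $b=\varphi_p\chi$ to each term gives
\eqref{eq:upper}. Consequently, in \eqref{eq:exp},
\begin{equation}\label{eq:van}
C_{\alpha k}=0\quad\text{whenever}\quad
(\alpha,k)>(-1/d(f,\varphi),\,m(f,\varphi)).
\end{equation}
Hence $\beta(f,\varphi)\le-1/d(f,\varphi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Theorem~\ref{thm:upper} applies, so the upper limit in \eqref{eq:exact}
is finite. Changing the sign of $f$ or of $\varphi$ does not affect
$|I(\tau)|$. We may therefore assume that $f\ge0$ in case (b), that
$\tilde\varphi(0)>0$ in case (c), and that $\varphi_{\Gamma_0}\ge0$ in
case (d).

In case (c), the only vertex of $\Gamma_+(\varphi)$ is $p$. By
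Lemma~\ref{lem:ess}, $d_p=d(f,\varphi)$ and $R_p=R$. Shrink $V$ so that
$\tilde\varphi\ge\tilde\varphi(0)/2$ on it. Since $x^p\ge0$,
Proposition~\ref{prop:lower} applies with $\Phi=\varphi\chi$ and
$g=\tilde\varphi(0)x^p/2$. This gives \eqref{eq:exact}.

In case (d), let $p\in\Gamma_0$ be a vertex of $\Gamma_+(\varphi)$, as
provided by Lemma~\ref{lem:ess}. Again $d_p=d(f,\varphi)$ and $R_p=R$.
Every vertex belongs to $S_\varphi$, so $x^p$ has a nonzero coefficient
in the polynomial $g=\varphi_{\Gamma_0}$. Proposition~\ref{prop:lower}
with $\Phi=g\chi$ shows that $I(\tau;g\chi)$ is not $o(R(\tau))$. On the
other hand, Lemma~\ref{lem:conv} and Proposition~\ref{prop:upper} give
$I(\tau)-I(\tau;g\chi)=o(R(\tau))$. So \eqref{eq:exact} holds here as
well.

By \eqref{eq:exact} and \eqref{eq:van}, the coefficient of $R(\tau)$ in
\eqref{eq:exp} is nonzero for every $\chi$ of small support. Together
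with \eqref{eq:van}, this gives the stated values of $\beta(f,\varphi)$
and $\eta(f,\varphi)$.
\end{proof}

\begin{remark}
In the proofs of \eqref{eq:upper} and \eqref{eq:exact}, the analyticity
of $f$ was used only through Lemma~\ref{lem:dec}. These estimates
therefore hold for smooth phases admitting such a decomposition, for
instance convenient ones. Compare the class of smooth phases in
\cite{kn16}.
\end{remark}

\section{Examples and comments}

\subsection{The symmetry statement in \cite{ckn13}}

Let $f$ and $\varphi$ be nonnegative, real analytic, convenient and
nondegenerate. Theorem~2.12 of \cite{ckn13}, in its arXiv version,
asserts that
\[
\beta(x^{\1}f,\varphi)\,\beta(x^{\1}\varphi,f)\ge1 .
\]
This fails for $f=x_1^2+x_2^4$ and $\varphi=x_1^4+x_2^2$.

Indeed, the phase $x^{\1}f=x_1^3x_2+x_1x_2^5$ is nondegenerate, and its
Newton polyhedron is
\[
\{\alpha:\ \alpha_1\ge1,\ \alpha_2\ge1,\ 2\alpha_1+\alpha_2\ge7\}.
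\]
For this phase $d_{(4,0)}=1$ and $d_{(0,2)}=7/5$, so
$d(x^{\1}f,\varphi)=7/5$. Apply Theorem~\ref{thm:upper}, and then
Proposition~\ref{prop:lower} with $g=\varphi$, $\Phi=\varphi\chi$ and
$p=(0,2)$. We obtain $\beta(x^{\1}f,\varphi)=-5/7$. Exchanging $x_1$ and
$x_2$ gives $\beta(x^{\1}\varphi,f)=-5/7$. The product is $25/49<1$.
The corresponding statement for zeta functions,
\cite[Theorem 5.16]{ckn13}, has the opposite inequality.

Theorem~2.12 also asserts that the product equals one when
$\Gamma_+(x^{\1}f)$ and $\Gamma_+(x^{\1}\varphi)$ are proportional. This
fails for $n=1$ and $f=\varphi=x^2$, because
$\int e^{i\tau x^3}x^2\chi\,dx$ decays faster than every power of $\tau$.

\subsection{Comments on a result in \cite{ks25}}

Let $f$ be convenient, nondegenerate and homogeneous of degree $r$, with
$n$ even and with $r>n$ or $f^{-1}(0)=\{0\}$. Theorem~3\,(i) of
\cite{ks25} states that the oscillation index is then smaller than
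$-n/r$, and its authors point out the conflict with \cite{var76} and
\cite{ckn13}. Theorem~\ref{thm:exact} with $\varphi=1$ gives the value
$-n/r$. This agrees with the classical formula $I(\tau)\sim i\pi/\tau$
for $f=x_1^2+x_2^2$. The discrepancy arises in
\cite[(3.5)]{ks25}, where the Jacobian $y_i^{n-1}$ of the blow-up is used
in place of its absolute value.

\end{document}
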